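\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{esem}{Example}[section]
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\title{The Second Betti Number of Symplectic Varieties\\ of Quotient Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a product of an abelian variety and of irreducible symplectic manifolds of known type, and a finite group of automorphisms of it. We show that a primitive symplectic variety $X$ birational to the quotient has $b_{2}(X)\leq 23$, whatever its dimension. The only exceptions are the permutation quotients of powers of a manifold of type $OG_{10}$, which have $b_{2}=24$. If $X$ is irreducible, $\Q$-factorial, terminal and of dimension at least $6$, we show that either $X$ is smooth of type $K3^{[n]}$ or $OG_{10}$, or $b_{2}(X)\leq 15$. All these bounds are sharp.
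\end{abstract}

\section{Introduction}

The oldest way to produce symplectic varieties is the Kummer construction: one divides a symplectic manifold $M$ by a finite group $G$ of symplectic automorphisms, and takes a $\Q$-factorial terminalization of the quotient. Hilbert schemes of points on K3 surfaces and generalized Kummer varieties arise in this way \cite{Be1}. So do the varieties of Fujiki \cite{Fu} and Menet \cite{Me}, the fourfold of Donten-Bury and Wi\'sniewski \cite{DW}, and the examples of Bertini, Grossi, Mauri and Mazzon \cite{BGMM}. Each exceptional divisor adds one to the second Betti number, which can therefore be much bigger than that of $M/G$.

A manifold is \emph{of known type} if it is of type $K3^{[n]}$, $Kum_{n}$, $OG_{6}$ or $OG_{10}$. The biggest second Betti number among these is $24$. Liu, Liu and Xu \cite{LLX} found a $42$-dimensional irreducible symplectic variety with $b_{2}\geq 24$, and Carini \cite{Ca} found another variety with $b_{2}=24$. In \cite{EHKMPS} it is asked whether there is a projective, $\Q$-factorial, terminal primitive symplectic variety with $b_{2}>24$.

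In dimension $4$ the bound $b_{2}\leq 23$ is due to Guan \cite{Gu} for manifolds, and to Fu and Menet \cite{FM} for orbifolds. In higher dimension there are recent bounds for manifolds \cite{FWZ,HD}, and a classification of the manifolds with $b_{2}\geq 5$ has been announced in \cite{EM}. These results do not control the Kummer construction, since a terminalization of $M/G$ is usually singular and need not be an orbifold. The computations of \cite{Fu,Me,BGMM} concern particular families of actions.

Here we find the optimal bound for this construction, for all finite groups and in all dimensions. We say that a projective primitive symplectic variety is \emph{of quotient type} if it is birational to $M/G$, where
\begin{equation}
\label{eq:M}
M=A\times Z_{1}\times\dots\times Z_{k}
\end{equation}
and $G\subseteq\Aut(M)$ is finite. Here $A$ is an abelian variety (possibly a point), $k\geq 0$, and each $Z_{i}$ is a projective irreducible symplectic manifold which is of known type or of dimension $4$. Up to the condition on the $Z_{i}$, this includes the quotients of all projective symplectic manifolds, by the decomposition theorem \cite{Be1}.

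\begin{thm}
\label{thm:main}
Let $X$ be a primitive symplectic variety of quotient type. Then $b_{2}(X)\leq 24$. If equality holds, then $X$ is birational to $Z^{k}/G$, where $Z$ is of type $OG_{10}$ and $G$ is a transitive group of permutations of the factors.
\end{thm}

In particular, a primitive symplectic variety birational to a finite quotient of an abelian variety has $b_{2}\leq 23$. The Hilbert schemes of a Kummer surface attain this value in every even dimension at least $4$. For irreducible symplectic varieties we obtain a gap below the maximum.

\begin{thm}
\label{thm:gap}
Let $X$ be a $\Q$-factorial, terminal irreducible symplectic variety of quotient type, of dimension $2n\geq 6$. Then either $X$ is smooth of type $K3^{[n]}$ or $OG_{10}$, or $b_{2}(X)\leq 15$. The value $15$ occurs for every $n\geq 3$.
\end{thm}

Thus the question of \cite{EHKMPS} has a negative answer for varieties of quotient type. We do not answer it for arbitrary symplectic varieties.

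The proof starts from the group of Weil divisors of a terminalization, which reduces the problem to counting fixed loci of codimension $2$. In dimension $4$ we adapt Guan's argument to stringy Hodge numbers. On an irreducible symplectic manifold of higher dimension, we show that an automorphism with such a fixed locus acts trivially on $H^{2}$. On an abelian variety, the angle between two conjugate fixed loci bounds the number of their components.

In section 2 we give the formula for $b_{2}$, and in section 3 we deal with dimension $4$. Section 4 concerns products of irreducible symplectic manifolds, and section 5 abelian varieties. The two theorems are proved in section 6. The facts we need on quaternionic reflection groups are collected in an appendix. We work over $\C$.

\section{Generalities on varieties of quotient type}

In this section we fix the notation and express $b_{2}(X)$ in terms of the action of $G$ on $M$.

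\subsection{Primitive pairs}

A normal projective variety $X$ is \emph{symplectic} if $X_{reg}$ has a symplectic form $\sigma$ which extends to a resolution. Then $X$ has canonical singularities and $K_{X}$ is trivial. It is \emph{primitive} if $H^{1}(X,\mathscr{O}_{X})=0$ and $H^{0}(X_{reg},\Omega^{2})=\C\sigma$. It is \emph{irreducible} if, on every connected finite cover of $X$ which is \'etale in codimension $1$, the algebra of reflexive forms is generated by the pull-back of $\sigma$. We refer to \cite{BL} for the basic theory.

A \emph{primitive pair} $(M,G)$ consists of a projective manifold $M$ and a finite group $G\subseteq\Aut(M)$ such that
$$H^{0}(M,\Omega^{1})^{G}=0,\qquad H^{0}(M,\Omega^{2})^{G}=\C\sigma,$$
with $\sigma$ symplectic. The quotient $Y:=M/G$ is then a $\Q$-factorial primitive symplectic variety.

\begin{lem}
\label{lem:pure}
Let $M$ be as in (\ref{eq:M}), and suppose that $M/G$ is birational to a primitive symplectic variety. Then $(M,G)$ is a primitive pair. Moreover, either $M=A$, or $M=Z_{1}\times\dots\times Z_{k}$ and $G$ permutes the factors transitively.
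\end{lem}

\begin{proof}
The holomorphic forms on a resolution of $M/G$ are the invariant forms on $M$. So there is no invariant $1$-form, and the invariant $2$-forms are the multiples of a generically non-degenerate form $\sigma$. As $K_{M}$ is trivial, $\sigma$ is symplectic.

By \cite{Be2} we have $\Aut(M)=\Aut(A)\times\Aut(\prod Z_{i})$, and an automorphism of $\prod Z_{i}$ is a product of isomorphisms between the factors. Write $\sigma=\sigma_{A}+\sum\sigma_{i}$. The sum of the terms over any $G$-orbit of factors is invariant, so there is only one orbit.
\end{proof}

Let $(M,G)$ be a primitive pair. Every component of the fixed locus of an element $g\in G$ is a symplectic submanifold. We call $g$ a \emph{reflection} if some component $F$ has codimension $2$, and we call $(g,F)$ a \emph{marked reflection}. Let $N(M,G)$ be the number of $G$-orbits of marked reflections, and set
$$b(M,G):=\dim H^{2}(M,\Q)^{G}+N(M,G).$$

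\subsection{Weil divisors on the terminalization}

By \cite{BCHM} there is a projective crepant morphism $\pi:\widetilde{Y}\longrightarrow Y$ with $\widetilde{Y}$ terminal and $\Q$-factorial. Its exceptional divisors are all the exceptional divisors over $Y$ with discrepancy $0$.

\begin{thm}
\label{thm:IR}
(\textbf{Ito-Reid}). The exceptional prime divisors of $\pi$ are in bijection with the $G$-orbits of marked reflections. The divisor corresponding to $(g,F)$ is mapped onto the image of $F$ in $Y$.
\end{thm}

\begin{proof}
Extend the valuation of a crepant divisor to $\C(M)$. The extension has a centre $F$, and its inertia group has a canonical generator $g$. The pair $(g,F)$ is well defined up to $G$. By \cite{IR}, applied in linear charts, this identifies the crepant divisors with the orbits of pairs $(g,F)$ where $F$ is a fixed component along which $g$ has age $1$. The eigenvalues of a symplectic automorphism come in pairs $\zeta,\zeta^{-1}$, so the age is half the codimension of $F$.
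\end{proof}

The next formula is well known for $\widetilde{Y}$ (see \cite{BGMM}). We need it for all birational models.

\begin{prop}
\label{prop:b2}
Let $(M,G)$ be a primitive pair, and let $X$ be a symplectic variety birational to $Y$. Then $b_{2}(X)\leq b(M,G)$, with equality if $X$ is $\Q$-factorial and terminal. In particular, $b(M,G)$ depends only on the birational class of $Y$.
\end{prop}

\begin{proof}
Let $X'\longrightarrow X$ be a resolution, and let $\tau$ be the rank of the transcendental lattice of $X'$, which is a birational invariant. As $X$ has rational singularities, $H^{2}(X,\Q)$ is a Hodge substructure of $H^{2}(X',\Q)$ containing $H^{2,0}(X')$, hence containing the transcendental lattice. By the exponential sequence, its space of Hodge classes is $\Pic(X)\otimes\Q$. Therefore
\begin{equation}
\label{eq:tau}
b_{2}(X)=\tau+\rk\Pic(X)\leq\tau+\rk\Cl(X),
\end{equation}
with equality if $X$ is $\Q$-factorial. For $X=Y$ this gives $\tau+\rk\Cl(Y)=\dim H^{2}(M,\Q)^{G}$.

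The invertible functions on $Y_{reg}$ are constant, so Theorem \ref{thm:IR} gives an exact sequence
$$0\longrightarrow\Z^{N(M,G)}\longrightarrow\Cl(\widetilde{Y})\longrightarrow\Cl(Y)\longrightarrow 0.$$
Hence $\tau+\rk\Cl(\widetilde{Y})=b(M,G)$.

Finally, $X$ and $\widetilde{Y}$ are canonical with trivial canonical divisor, so a divisor has the same discrepancy over both. As $\widetilde{Y}$ is terminal, every prime divisor of $X$ appears on $\widetilde{Y}$. Thus $\Cl(\widetilde{Y})$ surjects onto $\Cl(X)$, and this map is an isomorphism if $X$ is terminal. We conclude by (\ref{eq:tau}).
\end{proof}

Irreducibility will be used only through the following lemma.

\begin{lem}
\label{lem:irr}
Suppose that $Y$ is birational to a terminal irreducible symplectic variety $X$. Let $H\subseteq G$ be the subgroup generated by the reflections. Then $H^{0}(M,\Omega^{2})^{H}=\C\sigma$.
\end{lem}

\begin{proof}
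Remove from $M$ the fixed components of codimension at least $4$ of all elements of $G$, and call $M^{\circ}$ what is left. The stabilizer of a point of $M^{\circ}$ is contained in $H$, so $M/H\longrightarrow Y$ is \'etale over $M^{\circ}/G$. By Theorem \ref{thm:IR}, the generic point of every prime divisor of $\widetilde{Y}$ is mapped to $M^{\circ}/G$. As $X$ and $\widetilde{Y}$ are isomorphic in codimension $1$, the normalization $X_{H}$ of $X$ in $\C(M)^{H}$ is \'etale over $X$ in codimension $1$. An $H$-invariant form on $M$ is regular on a resolution of $M/H$, so it defines a reflexive form on $X_{H}$. The claim follows from the irreducibility of $X$.
\end{proof}

\section{The second Betti number in dimension four}

Guan's bound \cite{Gu} combines a linear relation among the Betti numbers with the injectivity of $\Sym^{2}H^{2}\longrightarrow H^{4}$. In this section we take the relation from the orbifold cohomology of $(M,G)$ and the injectivity from $\widetilde{Y}$. The stringy $E$-function links the two.

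\subsection{Stringy Hodge numbers}

We write $E(T;u,v)$ for the Hodge-Deligne polynomial of a variety $T$. Let $X$ be projective with canonical Gorenstein singularities. Choose a log resolution which is an isomorphism over $X_{reg}$, with exceptional divisors $D_{j}$ and discrepancies $a_{j}$. Let $D_{J}^{\circ}$ be the set of points which lie on $D_{j}$ exactly for $j\in J$. Then
\begin{equation}
\label{eq:Est}
E_{st}(X;u,v):=\sum_{J}E(D_{J}^{\circ};u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_{j}+1}-1}.
\end{equation}
For a primitive pair we set
$$h^{p,q}:=\sum_{(g,F)}\dim H^{p-a,q-a}(F)^{G_{(g,F)}},\qquad a=\tfrac{1}{2}\,\mathrm{codim}\,F.$$
The sum is over the $G$-orbits of pairs formed by an element $g\in G$ (possibly the identity) and a component $F$ of its fixed locus, and $G_{(g,F)}$ is the stabilizer of the pair.

\begin{thm}
\label{thm:Bat}
(\textbf{Batyrev}). Let $(M,G)$ be a primitive pair of dimension $d$. Then
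\begin{enumerate}
\item $E_{st}(\widetilde{Y};u,v)=E_{st}(Y;u,v)=\sum(-1)^{p+q}h^{p,q}u^{p}v^{q}$;
\item the polynomial $e(u):=E_{st}(Y;u,1)$ satisfies $e''(1)=\frac{3d^{2}-5d}{12}\,e(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first item is the invariance of $E_{st}$ under crepant morphisms, together with the McKay correspondence of \cite{Ba1}. The second is the stringy Libgober-Wood identity of \cite{Ba2}, for a variety with trivial canonical divisor.
\end{proof}

\subsection{The bound}

\begin{prop}
\label{prop:four}
If $(M,G)$ is a primitive pair of dimension $4$, then $b(M,G)\leq 23$.
\end{prop}

\begin{proof}
Let $b:=b(M,G)$ and $\beta:=\sum_{p+q=4}h^{p,q}$. By definition $b=2+h^{1,1}$.

\textit{Step 1}. We show that $\beta\leq 46+10b$. Each $F$ has a symplectic form invariant under $G_{(g,F)}$, so $h^{p,q}=h^{4-p,q}=h^{q,p}$. The numbers $h^{p,0}$ are $1,0,1,0,1$. Hence $e(u)=3+xu+yu^{2}+xu^{3}+3u^{4}$, where
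$$x=2h^{1,1}-h^{1,2},\qquad y=2-2h^{1,2}+h^{2,2}.$$
Point 2 of Theorem \ref{thm:Bat} reads $2y+6x+36=\frac{7}{3}(6+2x+y)$, that is, $y=4x+66$. So $h^{2,2}=64+8h^{1,1}-2h^{1,2}$, and
$$\beta=2+2h^{1,1}+h^{2,2}=46+10b-2h^{1,2}\leq 46+10b.$$

\textit{Step 2}. We show that $\beta\geq\dim Gr^{W}_{4}H^{4}(\widetilde{Y},\Q)$; for related computations see \cite{Ol}. A terminal symplectic variety is smooth in codimension $3$ by \cite{Na1}, so $\widetilde{Y}$ has isolated singularities. Expand (\ref{eq:Est}) for $\widetilde{Y}$ in decreasing powers of $uv$. The factor of index $j$ starts with $(uv)^{-a_{j}}$, and $a_{j}\geq 1$. So the term of index $J$ has total degree at most $2(4-|J|-\sum_{j\in J}a_{j})$. The term of index $\emptyset$ differs from $E(\widetilde{Y})$ by a constant. It follows that
$$E_{st}(\widetilde{Y})=E(\widetilde{Y})+t\,(uv)^{2}+(\text{terms of total degree at most }3),$$
where $t\geq 0$ is the number of indices $j$ with $a_{j}=1$. Comparing the parts of total degree $4$, we get
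$$\beta=t+\sum_{i}(-1)^{i}\dim Gr_{4}^{W}H^{i}(\widetilde{Y},\Q).$$
For $i<4$ the weights of $H^{i}(\widetilde{Y},\Q)$ are less than $4$. For $i>4$ this group equals the intersection cohomology group, as the singularities are isolated, so it is pure of weight $i$. Only $i=4$ contributes to the sum.

\textit{Step 3}. By Proposition \ref{prop:b2} we have $b_{2}(\widetilde{Y})=b$. The Beauville form $q$ of $\widetilde{Y}$ is non-degenerate, and $\int\alpha^{4}=3c\,q(\alpha)^{2}$ for some $c\neq 0$ (see \cite{BL}). Let $e_{1},\dots,e_{b}$ be a $q$-orthonormal basis of $H^{2}(\widetilde{Y},\C)$, and consider the intersection pairing on $\Sym^{2}H^{2}(\widetilde{Y},\C)$, divided by $c$. The elements $e_{i}e_{j}$ with $i<j$ are orthonormal and orthogonal to the squares. The Gram matrix of the squares is $(1+2\delta_{ij})$, which is invertible. So the pairing is non-degenerate, and $\Sym^{2}H^{2}(\widetilde{Y},\C)$ injects in the fourth cohomology of a resolution. This map factors through $Gr_{4}^{W}H^{4}(\widetilde{Y},\C)$.

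The three steps give $b(b+1)/2\leq 46+10b$, that is, $(b-23)(b+4)\leq 0$.
\end{proof}

\section{Products of irreducible symplectic manifolds}

In this section $(M,G)$ is a primitive pair with $M=Z_{1}\times\dots\times Z_{k}$, and $G$ permutes the factors transitively. We first reduce to fewer factors, and then treat K3 surfaces and factors of dimension at least $6$.

\subsection{The support of a reflection}

The \emph{support} of $g\in G$ is the smallest set $I$ of indices such that $g$ is the product of an automorphism of $M_{I}:=\prod_{i\in I}Z_{i}$ and of the identity on the other factors.

A cycle of length $c$ of the permutation defined by $g$ contributes at least $(c-1)\dim Z_{1}$ to the codimension of a fixed component. It contributes at least $2$ more if $g^{c}$ is not the identity on the factors of that cycle. So a reflection is of one of two kinds:
\begin{enumerate}
\item its support is a single index;
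\item the factors are K3 surfaces, its support is a pair $\{i,j\}$, and it sends $(x_{i},x_{j})$ to $(\varphi^{-1}(x_{j}),\varphi(x_{i}))$ for an isomorphism $\varphi:Z_{i}\longrightarrow Z_{j}$.
\end{enumerate}
Let $\Delta$ be the graph on $\{1,\dots,k\}$ whose edges are the supports of the reflections of the second kind. Let $I$ be the connected component of $\Delta$ containing $1$, and let $G_{I}\subseteq\Aut(M_{I})$ be the image of the stabilizer of $I$. Finally, let $K\subseteq\Aut(Z_{1})$ be the image of the stabilizer of $1$. It is a finite group of symplectic automorphisms.

\begin{lem}
\label{lem:block}
The pair $(M_{I},G_{I})$ is primitive, and
$$\dim H^{2}(M,\Q)^{G}=\dim H^{2}(Z_{1},\Q)^{K},\qquad b(M,G)\leq b(M_{I},G_{I}).$$
If $Y$ is birational to a terminal irreducible symplectic variety, then $\Delta$ is connected.
\end{lem}

\begin{proof}
The stabilizer of $I$ is transitive on $I$ and contains the stabilizer of $1$. As $H^{2}(M,\Q)=\bigoplus H^{2}(Z_{i},\Q)$, both $H^{2}(M,\Q)^{G}$ and $H^{2}(M_{I},\Q)^{G_{I}}$ are isomorphic to $H^{2}(Z_{1},\Q)^{K}$ as Hodge structures. In particular $(M_{I},G_{I})$ is primitive.

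Every marked reflection of $G$ is conjugate to one with support in $I$. Such a marked reflection is determined by the marked reflection of $G_{I}$ it induces, and two of them which become conjugate in $G_{I}$ are conjugate in $G$. So $N(M,G)\leq N(M_{I},G_{I})$.

The form $\sum_{i\in I}\sigma_{i}$ is invariant under all reflections, so the last claim follows from Lemma \ref{lem:irr}.
\end{proof}

\subsection{Products of K3 surfaces}

The count below extends the one made for Fujiki's varieties in \cite{Fu,Me}.

\begin{prop}
\label{prop:K3}
Let $(M,G)$ be a primitive pair, where $M$ is a product of $n$ K3 surfaces. Then $b(M,G)\leq 23$. Suppose moreover that $n\geq 3$ and that $Y$ is birational to a terminal irreducible symplectic variety. Then either $b(M,G)\leq 15$, or $Y$ is birational to $S^{[n]}$ for a K3 surface $S$.
\end{prop}

\begin{proof}
Let $L_{i}\subseteq G$ be the group of elements with support in $\{i\}$. The product $L:=\prod L_{i}$ is normal in $G$, and $G/L$ acts on the product of the minimal resolutions of the surfaces $Z_{i}/L_{i}$, which are K3 surfaces. No non-trivial element of $G/L$ is supported on a single index. By Proposition \ref{prop:b2} we may replace $(M,G)$ with this new pair. So we suppose that all reflections are of the second kind.

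If $|I|=1$ there are no reflections, and $b(M,G)\leq 22$. If $|I|=2$, then $b(M,G)\leq 23$ by Lemma \ref{lem:block} and Proposition \ref{prop:four}.

Suppose $|I|\geq 3$, and take two reflections whose supports have exactly one common index. If we identify the three factors by the corresponding isomorphisms, they become two transpositions, so they are conjugate. As $I$ is connected and has at least two edges, all reflections with support in $I$ are conjugate. Their fixed loci are connected, so $N(M,G)=1$ and
$$b(M,G)=\dim H^{2}(Z_{1},\Q)^{K}+1\leq 23.$$
If $K$ is not trivial, then $\dim H^{2}(Z_{1},\Q)^{K}\leq 14$ by \cite{Ni}, and $b(M,G)\leq 15$.

Under the additional hypotheses we have $|I|=n\geq 3$ by Lemma \ref{lem:block}, and it remains to treat the case where $K$ is trivial. Then $G$ acts faithfully on the set of factors. The reflections along a spanning tree of $\Delta$ identify $M$ with $Z_{1}^{n}$ and generate the symmetric group. So $Y$ is the $n$-th symmetric product of $Z_{1}$.
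\end{proof}

\subsection{Factors of dimension at least six}

For an irreducible symplectic manifold $Z$, let $\Aut_{0}(Z)$ be the group of automorphisms acting trivially on $H^{2}(Z,\Z)$. The next lemma holds for every deformation type.

\begin{lem}
\label{lem:trivial}
Let $Z$ be an irreducible symplectic manifold of dimension $2m\geq 6$. If $g\in\Aut(Z)$ fixes pointwise a subvariety $F$ of codimension $2$, then $g\in\Aut_{0}(Z)$.
\end{lem}

\begin{proof}
Consider the polynomial $P(\alpha):=\int_{F}\alpha^{2m-2}$ on $H^{2}(Z,\C)$. It is non-zero, being positive on K\"ahler classes. Let $q$ be the Beauville form. If $q(\alpha)=0$, then $\alpha^{m+1}=0$ by a theorem of Verbitsky (see \cite{Bo}). As $2m-2\geq m+1$, the polynomial $P$ vanishes on the quadric $q=0$.

Suppose that $x:=y-g^{*}y$ is non-zero for some class $y$. We have $x_{|F}=0$, so $P(\alpha+tx)=P(\alpha)$ for all $\alpha$ and $t$. For general $\alpha$ we have $q(\alpha,x)\neq 0$, so there is $t\in\C$ with $q(\alpha+tx)=0$. Then $P(\alpha)=0$ for general $\alpha$, a contradiction.
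\end{proof}

We collect what we need on the known types.

\begin{thm}
\label{thm:known}
Let $Z$ be an irreducible symplectic manifold of dimension $2m\geq 6$.
\begin{enumerate}
\item If $Z$ is of type $K3^{[m]}$, then $\Aut_{0}(Z)$ is trivial. If $K$ is a non-trivial finite group of symplectic automorphisms of $Z$, then $\dim H^{2}(Z,\Q)^{K}\leq 15$.
\item If $Z$ is of type $OG_{10}$, every symplectic automorphism of finite order is trivial.
\item If $Z$ is of type $OG_{6}$, or of type $Kum_{m}$ with $m\geq 4$, then $\Aut_{0}(Z)$ contains no reflection.
\item If $Z$ is of type $Kum_{3}$, then $\Aut_{0}(Z)$ contains exactly $16$ reflections, each with one fixed component of codimension $2$. They form the non-trivial coset of a subgroup of index $2$ in a group $G_{0}\simeq(\Z/2\Z)^{5}$. The blow-up of $Z/G_{0}$ along its reduced singular locus is an irreducible symplectic manifold of type $K3^{[3]}$.
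\end{enumerate}
\end{thm}

\begin{proof}
The group $\Aut_{0}(Z)$ and its fixed loci deform with $Z$ by \cite{HT}. The first claim of point 1 is in \cite{Be2}. By \cite{Mo,Hu2}, the coinvariant lattice of $K$ is the coinvariant lattice of a non-trivial group of isometries of the Leech lattice. It has then rank at least $8$, which is the second claim. Point 2 is the main result of \cite{GGOV}. For $OG_{6}$, the group $\Aut_{0}(Z)$ and its fixed loci are described in \cite{MW}. For $Kum_{m}$ the group is computed in \cite{BNS}, and the fixed loci of codimension $2$ in \cite{BGMM}. Point 4 is in \cite{Fl}.
\end{proof}

\begin{prop}
\label{prop:high}
Let $Z$ be projective, of known type and of dimension $2m\geq 6$, and let $K$ be a finite group of symplectic automorphisms of $Z$. Then one of the following holds:
\begin{enumerate}
\item $b(Z,K)\leq 15$;
\item $Z/K$ is birational to a manifold of type $K3^{[m]}$, and $b(Z,K)=23$;
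\item $Z$ is of type $OG_{10}$, the group $K$ is trivial, and $b(Z,K)=24$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:trivial}, the reflections of $K$ lie in $\Aut_{0}(Z)$. If $Z$ is not of type $Kum_{3}$, Theorem \ref{thm:known} gives $N(Z,K)=0$. The claim then follows from points 1 and 2 of that theorem, and from the fact that $b_{2}(Z)\leq 8$ for the other types.

Let $Z$ be of type $Kum_{3}$, so that $b_{2}(Z)=7$. The reflections in $K$ form the intersection of a subgroup of $G_{0}$ with a coset of cardinality $16$. So their number is $16$ or at most $8$. In the second case $b(Z,K)\leq 7+8$. In the first case $G_{0}$ is a normal subgroup of $K$, and $K/G_{0}$ acts on the blow-up $Z'$ of the singular locus of $Z/G_{0}$. By Proposition \ref{prop:b2} we may replace $(Z,K)$ with $(Z',K/G_{0})$, and $Z'$ is of type $K3^{[3]}$.
\end{proof}

\section{Quotients of abelian varieties}

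In this section $A$ is an abelian variety of dimension $2n$ with a symplectic form $\sigma$, and $G$ is a finite group of automorphisms preserving $\sigma$. We do not suppose that $G$ fixes the origin, or that it is generated by reflections.

\subsection{Root lines}

Let $V$ be the universal cover of $A$, and let $\Gamma$ be the group of all lifts to $V$ of elements of $G$. Let $\Lambda\subseteq\Gamma$ be the lattice of all translations in $\Gamma$, and let $\Gb=\Gamma/\Lambda$ be the group of linear parts. Being finite, $\Gb$ lies in a maximal compact subgroup $Sp(n)$ of $Sp(V,\sigma)$. We can then view $V$ as a quaternionic Hermitian space of dimension $n$ on which $\Gb$ acts by isometries. The form $\sigma$ is non-degenerate on every quaternionic subspace, and orthogonal quaternionic subspaces are $\sigma$-orthogonal. From now on, lines, subspaces and irreducibility are meant over the quaternions, unless we say otherwise.

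\begin{lem}
\label{lem:schur}
The pair $(A,G)$ is primitive if and only if $\Gb$ is non-trivial and irreducible. In this case $\dim H^{2}(A,\Q)^{G}\leq 6$, and $\dim H^{2}(A,\Q)^{G}\leq 4$ if $\Gb$ contains a reflection of order greater than $2$.
\end{lem}

\begin{proof}
An invariant orthogonal decomposition of $V$ splits $\sigma$ in two invariant forms, and a trivial $\Gb$ has invariant $1$-forms. Conversely, let $\Gb$ be non-trivial and irreducible. Then it has no invariant vector. As a complex representation, $V$ is of one of three kinds: irreducible; $E\oplus E^{*}$ with $E$ irreducible and not self-dual; $E\oplus E$ with $E$ irreducible and orthogonal. In each case the invariant holomorphic $2$-forms are the multiples of $\sigma$. The invariant part of $H^{1,1}(A)$ has dimension $1$, $2$ and $4$ respectively. In the last case all eigenvalues have even multiplicity, so the two non-trivial eigenvalues $\zeta,\zeta^{-1}$ of a reflection are equal.
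\end{proof}

We now suppose that $(A,G)$ is primitive. An \emph{affine reflection} is an element of $\Gamma$ whose fixed locus is non-empty of complex codimension $2$. By lifting fixed components to $V$, one sees that $N(A,G)$ is the number of conjugacy classes of affine reflections in $\Gamma$.

If an affine reflection has linear part $s$, its \emph{root line} is $\ell=(1-s)V$. Notice that $\Lambda\cap\ell$ is a lattice in $\ell$. Let $\RR$ be the finite set of these lines. We make $\RR$ into a graph by joining two distinct lines when they are not orthogonal. As $\Gb$ is irreducible, every $\Gb$-orbit in $\RR$ spans $V$. So every orbit meets every connected component of $\RR$.

For a subspace $U$ spanned by lines of $\RR$, let
$$\Gamma_{U}:=\{\gamma\in\Gamma\,|\,\gamma(x)-x\in U\text{ for all }x\in V\}.$$
An element of $\Gamma_{U}$ acts on $V=U\oplus U^{\perp}$ as the product of an affine map of $U$ and of the identity of $U^{\perp}$. The finite group $G_{U}:=\Gamma_{U}/(\Lambda\cap U)$ acts faithfully and symplectically on the abelian variety $A_{U}:=U/(\Lambda\cap U)$. The affine reflections of $\Gamma_{U}$ are those of $\Gamma$ with root line in $U$.

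\begin{lem}
\label{lem:restr}
Let $U$ be the span of a connected component of $\RR$. Then $(A_{U},G_{U})$ is a primitive pair, its graph of root lines is connected, and $b(A,G)\leq b(A_{U},G_{U})$.
\end{lem}

\begin{proof}
The other components of $\RR$ are orthogonal to $U$, so the graph of $\Gamma_{U}$ is the given component. A subspace invariant under a linear reflection either contains its root line or is orthogonal to it. By connectedness, the linear part of $\Gamma_{U}$ is irreducible on $U$, and the pair is primitive by Lemma \ref{lem:schur}.

Every affine reflection of $\Gamma$ is conjugate to one in $\Gamma_{U}$, so $N(A,G)\leq N(A_{U},G_{U})$. It remains to show that a $\Gb$-invariant real $2$-form $\omega$ on $V$ which vanishes on $U$ is zero. Write $\omega(x,y)=\langle Bx,y\rangle$ for the Euclidean scalar product. The real linear map $B$ commutes with $\Gb$, so it preserves each root line. If $\ell\subseteq U$ is a root line, then $B\ell\subseteq\ell$ and $\langle B\ell,\ell\rangle=0$, so $B\ell=0$. The orbit of $\ell$ spans $V$, hence $B=0$.
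\end{proof}

\subsection{Counting affine reflections}

Let $s\in\Gb$ be the linear part of an affine reflection, with root line $\ell$. The map $x\mapsto sx+t$ has a fixed point if and only if $t\in\ell$. So the affine reflections of $\Gamma$ with linear part $s$ form a torsor under $\Lambda\cap\ell$. Conjugation by $\lambda\in\Lambda$ adds $(1-s)\lambda$ to $t$. Hence these affine reflections fall into
$$c(s):=[\Lambda\cap\ell:(1-s)\Lambda]$$
classes under $\Lambda$, and
\begin{equation}
\label{eq:count}
N(A,G)\leq\sum c(s),
\end{equation}
the sum being over the $\Gb$-conjugacy classes of such elements $s$.

\begin{lem}
\label{lem:cartan}
Suppose that the $\Gb$-orbit of $\ell$ contains a line $\ell'\neq\ell$ which is not orthogonal to $\ell$. If $s$ has order $2$, then $c(s)\leq 4$. If $s$ has order $3$, then $c(s)\leq 3$.
\end{lem}

\begin{proof}
Let $s'$ be a conjugate of $s$ with root line $\ell'$, so that $c(s')=c(s)$. Let $P:=\Lambda\cap\ell$ and $P':=\Lambda\cap\ell'$, which are lattices of rank $4$. On $\ell$ the map $1-s$ is a similarity of ratio $\rho$, where $\rho=2$ for order $2$ and $\rho=\sqrt{3}$ for order $3$. So $c(s)$ divides $[P:(1-s)P]=\rho^{4}$, which is $16$ or $9$.

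The orthogonal projections between $\ell$ and $\ell'$ are adjoint similarities, of ratio $\kappa$ with $0<\kappa<1$. As $(1-s)P'\subseteq(1-s)\Lambda\subseteq P$, the index $[P:(1-s)P']$ is a multiple of $c(s)$. The same holds for $[P':(1-s')P]$. Therefore $c(s)^{2}$ divides
$$[P:(1-s)(1-s')P]=(\rho\kappa)^{8}.$$
For order $3$ this gives $c(s)<9$, so $c(s)\leq 3$. For order $2$, the map $(1-s)(1-s')$ acts on $\ell$ as the scalar $4\kappa^{2}$. It preserves $P$, so $4\kappa^{2}\in\{1,2,3\}$. Then $c(s)^{2}$ is a power of $2$ dividing $1$, $16$ or $81$, and $c(s)\leq 4$.
\end{proof}

\begin{prop}
\label{prop:conn}
Suppose that $n\geq 3$ and that $\RR$ is non-empty and connected. Then either $b(A,G)\leq 14$, or $A/G$ is birational to the quotient of a product of $n$ K3 surfaces by a finite group of automorphisms.
\end{prop}

\begin{proof}
We have two cases.

\textit{Case 1}: some $\Gb$-orbit in $\RR$ consists of mutually orthogonal lines. As it spans $V$, we get a decomposition $V=\ell_{1}\oplus\dots\oplus\ell_{n}$ whose summands are permuted by $\Gb$. The subgroup $\Gamma_{0}:=\prod\Gamma_{\ell_{i}}$ is normal of finite index in $\Gamma$, and $V/\Gamma_{0}=\prod A_{\ell_{i}}/G_{\ell_{i}}$. Each $G_{\ell_{i}}$ is symplectic with non-trivial linear part, so the minimal resolution $S_{i}$ of $A_{\ell_{i}}/G_{\ell_{i}}$ is a K3 surface. The elements of $\Gamma/\Gamma_{0}$ act on $V/\Gamma_{0}$ by products of isomorphisms between the factors. So the action lifts to $\prod S_{i}$, and the quotient is birational to $A/G$.

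\textit{Case 2}: every $\Gb$-orbit in $\RR$ contains two distinct non-orthogonal lines. Then the hypothesis of Lemma \ref{lem:cartan} holds for every line of $\RR$. Let $W\subseteq\Gb$ be the normal subgroup generated by the linear parts of the affine reflections. It is an irreducible reflection group, as $\RR$ is connected and spans $V$.

Suppose first that $W$ permutes $n$ mutually orthogonal coordinate lines. If one of them belonged to $\RR$, then by Lemma \ref{lem:mono} they would form the only $W$-orbit of mutually orthogonal root lines of $W$. As $\Gb$ normalizes $W$, they would form a $\Gb$-orbit, which is excluded. By the same lemma, all affine reflections then have order $2$.

By Theorem \ref{thm:cohen} we are left with two possibilities. The first is that all affine reflections have order $2$. A linear reflection of order $2$ is determined by its root line, and $\RR$ has at most two orbits by Proposition \ref{prop:two}. By (\ref{eq:count}) and Lemmas \ref{lem:schur} and \ref{lem:cartan} we get
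$$b(A,G)\leq 6+4+4=14.$$
The second is that $W$ is one of $G_{25}$, $G_{26}$, $G_{32}$. The sum (\ref{eq:count}) then has at most two terms of order $3$ and one of order $2$, and the same lemmas give
$$b(A,G)\leq 4+3+3+4=14.$$
This ends the proof.
\end{proof}

\begin{cor}
\label{cor:ab}
For every primitive pair $(A,G)$ we have $b(A,G)\leq 23$.
\end{cor}

\begin{proof}
If $\RR$ is empty, then $b(A,G)\leq 6$ by Lemma \ref{lem:schur}. Otherwise, by Lemma \ref{lem:restr} we may suppose $\RR$ connected. If $n=1$, the quotient is birational to a K3 surface, and $b(A,G)=22$. If $n=2$ we apply Proposition \ref{prop:four}. If $n\geq 3$ we apply Propositions \ref{prop:conn}, \ref{prop:b2} and \ref{prop:K3}.
\end{proof}

\section{The bound and the gap}

We can now put the previous sections together. In both proofs $X$ is birational to $Y=M/G$. By Lemma \ref{lem:pure} the pair $(M,G)$ is primitive, and either $M$ is abelian or $G$ permutes transitively the factors of $M=Z_{1}\times\dots\times Z_{k}$.

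\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:b2} we have $b_{2}(X)\leq b(M,G)$. This is at most $23$ if $M$ is abelian, by Corollary \ref{cor:ab}, and if the $Z_{i}$ are K3 surfaces, by Proposition \ref{prop:K3}.

If $\dim Z_{1}\geq 4$, the graph $\Delta$ has no edges, and $b(M,G)\leq b(Z_{1},K)$ by Lemma \ref{lem:block}. By Propositions \ref{prop:four} and \ref{prop:high} this is at most $23$, unless $Z_{1}$ is of type $OG_{10}$ and $K$ is trivial, in which case it is $24$. In that case all elements of $G$ sending $1$ to $i$ induce the same isomorphism $Z_{1}\longrightarrow Z_{i}$. These isomorphisms identify $M$ with $Z_{1}^{k}$, and $G$ with a transitive group of permutations of the factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Proposition \ref{prop:b2} we have $b_{2}(X)=b(M,G)$. Suppose that this number is at least $16$.

Let $M$ be abelian. If $\RR$ were empty, Lemma \ref{lem:irr} would give $h^{2,0}(M)=1$, which is false. If $U$ is the span of a component of $\RR$, the pull-back of $\sigma_{|U}$ under the orthogonal projection is invariant under all reflections. So $\RR$ is connected, again by Lemma \ref{lem:irr}. By Proposition \ref{prop:conn} we may then replace $M$ with a product of K3 surfaces.

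If $M$ is a product of K3 surfaces, then $X$ is birational to a Hilbert scheme $S^{[n]}$ by Proposition \ref{prop:K3}. If $\dim Z_{1}\geq 4$, the graph $\Delta$ has no edges and is connected by Lemma \ref{lem:block}, so $k=1$. By Proposition \ref{prop:high}, $X$ is then birational to a manifold of type $K3^{[n]}$ or $OG_{10}$.

A $\Q$-factorial terminal symplectic variety birational to an irreducible symplectic manifold is smooth \cite{Na2,GLR}, and has the same deformation type \cite{Hu1}. This proves the first claim. The second is given by the following example.
\end{proof}

\begin{esem}
This construction is due to Fujiki \cite{Fu}. Let $S$ be a projective K3 surface with a symplectic involution $\iota$, and let $n\geq 3$. Let $G\subseteq\Aut(S^{n})$ be generated by the permutations and by the maps which apply $\iota$ to an even number of factors. It is the Weyl group of type $D_{n}$. It is generated by reflections, all of the second kind, and $K=\langle\iota\rangle$. By the proof of Proposition \ref{prop:K3} we have $b_{2}(\widetilde{Y})=14+1=15$.

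Let us check that $\widetilde{Y}$ is irreducible. As $\pi_{1}(Y_{reg})=G$, a connected cover of $\widetilde{Y}$ which is \'etale in codimension $1$ corresponds to a subgroup of $G$. The inertia groups over the exceptional divisor are generated by the reflections, so this subgroup is $G$. The reflexive forms on $\widetilde{Y}$ are the $G$-invariant forms on $S^{n}$, and these are the polynomials in $\sigma$.
\end{esem}

We end with two kinds of varieties which the Kummer construction cannot produce.

\begin{cor}
The following varieties are not of quotient type.
\begin{enumerate}
\item The $42$-dimensional variety of \cite{LLX}.
\item The moduli space $M_{v}$ of semistable sheaves on a projective K3 surface, for a generic polarization and $v=mw$, where $w$ is a primitive Mukai vector of positive rank, $m\geq 2$, $w^{2}\geq 2$ and $(m,w^{2})\neq(2,2)$.
\end{enumerate}
\end{cor}

\begin{proof}
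The first variety has $b_{2}\geq 24$, and its dimension is not a multiple of $10$, so Theorem \ref{thm:main} applies. The variety $M_{v}$ is singular, locally factorial and smooth in codimension $3$ by \cite{KLS}, hence terminal by \cite{Na1}. It is irreducible symplectic with $b_{2}=23$ by \cite{PR1,PR2}, and has dimension at least $18$. So Theorem \ref{thm:gap} applies.
\end{proof}

\section{Appendix: Quaternionic reflection groups}

A \emph{reflection} in $Sp(n)$ is an element $s$ of finite order such that the image of $1-s$ is a line, its \emph{root line}. In this appendix $W\subseteq Sp(n)$ is a finite irreducible group generated by reflections, and $n\geq 3$. We say that $W$ is \emph{monomial} if it permutes $n$ mutually orthogonal lines, called the coordinate lines. We use the Shephard-Todd numbering for complex reflection groups, and view them in $Sp(n)$ by extension of scalars. The classification for $n=2$ is not needed.

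\begin{thm}
\label{thm:cohen}
(\textbf{Shephard-Todd}, \textbf{Cohen}). Suppose that $W$ is not monomial.
\begin{enumerate}
\item Either all reflections of $W$ have order $2$, or $W$ is one of $G_{25}$, $G_{26}$, $G_{32}$. In these three groups the reflections have order $2$ or $3$; the root lines of those of order $3$ form one orbit, and the root lines of those of order $2$ form at most one orbit.
\item If $n=3$, then $W$ has at most two orbits of root lines.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite{ST} and \cite{Co}, $W$ is a symmetric group, one of $G_{23},\dots,G_{37}$, or one of the groups of Cohen's root systems $Q,R,S_{1},S_{2},S_{3},T,U$. For $n=3$ the list is $G_{23},\dots,G_{27},W(Q),W(R)$. The claims are read from the description of these groups.
\end{proof}

\begin{lem}
\label{lem:mono}
Let $W$ be monomial. The coordinate lines form one orbit. The root lines which are not coordinate lines form one orbit, they are not mutually orthogonal, and their reflections have order $2$.
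\end{lem}

\begin{proof}
By irreducibility $W$ is transitive on the coordinate lines. A reflection which preserves each of them has one of them as its root line. Any other reflection exchanges two coordinate lines, fixes the others pointwise and has order $2$. The pairs exchanged in this way are the edges of a connected graph on $n\geq 3$ vertices. Two reflections whose edges have exactly one common vertex generate a symmetric group on three letters. So they are conjugate, and their root lines are not orthogonal. By connectedness, all reflections of this kind are conjugate.
\end{proof}

\begin{prop}
\label{prop:two}
For every $n\geq 3$, the group $W$ has at most two orbits of root lines.
\end{prop}

\begin{proof}
For $n=3$ this follows from Theorem \ref{thm:cohen} and Lemma \ref{lem:mono}. In general, join two root lines when they are not orthogonal. This graph is connected, as $W$ is irreducible. If there are at least three orbits, one of them is adjacent to two others. By transitivity on that orbit, there are root lines $\ell_{1},\ell_{2},\ell_{3}$ in distinct orbits, with $\ell_{2}$ adjacent to $\ell_{1}$ and to $\ell_{3}$.

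If these lines span a plane, by connectedness there is a root line which is neither contained in this plane nor orthogonal to it, and we add it to the list. In both cases we get a connected set of root lines spanning a space of dimension $3$. The corresponding reflections generate an irreducible reflection group of this space, in which $\ell_{1},\ell_{2},\ell_{3}$ lie in distinct orbits. This contradicts the case $n=3$.
\end{proof}

\end{document}
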